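\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gr}{\mathrm{Gr}_{n,k}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
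\newcommand{\bA}{\mathbf{A}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\td}{\widetilde{d}}

\begin{document}

\title[Rational subspaces and their shapes]{A sharp criterion for the equidistribution of rational subspaces and their shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka, Musso and Wieser conjectured that the $k$-dimensional subspaces of $\Q^n$ of discriminant $D$ equidistribute jointly with the shapes of their two associated lattices. We decide this for every positive definite form and all $2\le k\le n-2$. The conjecture holds, with a power saving, if $k,n-k\geq3$ or if the form is the sum of squares. It fails in general for planes, in every dimension. A single invariant determines whether equidistribution holds along a given sequence of discriminants. For $n\geq5$ the same criterion applies in the moduli space of basis extensions.
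\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rational subspaces of a given discriminant and the two lattices that each of them cuts out of $\Z^n$. We determine exactly when these objects equidistribute jointly, and we give a rate.

Let $Q$ be a positive definite quadratic form on $V=\Q^n$ with integral Gram matrix of determinant $\Delta$. For $L\in\Gr(\Q)$ put $L(\Z)=L\cap\Z^n$, let $\disc(L)$ be the determinant of a Gram matrix of $L(\Z)$, and set
\[
\cH(D)=\{L\in\Gr(\Q):\disc(L)=D\}.
\]
The \emph{shape} $[M]$ of a Euclidean lattice of rank $d$ is its class up to isometry and scaling. The space $\cS_d$ of shapes and the Grassmannian $\Gr(\R)$ carry Haar probability measures, and equidistribution refers to these.

\begin{Conj}[{\cite[Conjecture 1.1]{AMW}}]\label{conj}
If $k,n-k\ge2$, the triples $(L,[L(\Z)],[L^\perp(\Z)])$ with $L\in\cH(D)$ equidistribute in $\Gr(\R)\times\cS_k\times\cS_{n-k}$ as $D\to\infty$ subject to $\cH(D)\neq\emptyset$.
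\end{Conj}

\begin{remark}[Earlier work]
Let $k\le n-k$. Aka, Musso and Wieser \cite{AMW} treat $n\geq5$ under two assumptions. The $k$-th-power-free part\footnote{This must be read as $D$ divided by the largest $k$-th power dividing it. By Theorem~\ref{thm:counter}, the largest $k$-th-power-free divisor of $D$ would not do.} of $D$ tends to infinity, and for $k\le4$ a congruence condition holds at a fixed prime. They announce an effective version for $k\ne2$, due to Aka, Einsiedler, Luethi, Michel and Wieser, which to our knowledge has not appeared. Planes for the sum of four squares are treated under congruence conditions in \cite{AEW}, and an indefinite analogue in \cite{AAW}. For $k=1$ see \cite{AES,ERW,BBR}, and for the average over $D$ see \cite{HK}.
\end{remark}

For a lattice $M\subset V$, scale a Gram matrix so that its entries are coprime integers, and let $\td(M)$ be the determinant of the result. Only finitely many shapes have $\td$ below a given bound. For $k\le n-k$ we put
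\[
E(D)=\max_{L\in\cH(D)}\td(L(\Z)).
\]
Equidistribution clearly requires $E(D)\to\infty$. Our main theorem says that this suffices. The Sobolev norms $\|\cdot\|_A$ are defined in \S\ref{sec:notation}.

\begin{Thm}[Equidistribution of subspaces and shapes]\label{thm:main}
Let $2\le k\le n-k$. There are $A,\delta>0$ with the following property. Let $\cH(D)\ne\emptyset$, and let $f_0,f_1,f_2$ be smooth compactly supported functions on $\Gr(\R),\cS_k,\cS_{n-k}$. Then
\[
\frac1{|\cH(D)|}\sum_{L\in\cH(D)}f_0(L)f_1([L(\Z)])f_2([L^\perp(\Z)])
=\prod_{j}\int f_j+O_Q\Big(E(D)^{-\delta}\prod_j\|f_j\|_A\Big).
\]
In particular, the triples equidistribute along a sequence $D_i$ if and only if $E(D_i)\to\infty$.
\end{Thm}

\begin{Thm}[The size of $E(D)$]\label{thm:size}
Let $2\le k\le n-k$ and $\cH(D)\ne\emptyset$. Then $E(D)\gg_Q D$ in each of the following cases:
\begin{itemize}
\item $k\geq3$;
\item $Q$ is the sum of $n$ squares;
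\item some prime not dividing $2\Delta$ divides $D$ to an odd power.
\end{itemize}
If $k=2$ and $n\geq5$, then $E(D)\gg_Q D/p^2$, where $p$ is $1$ or a prime with $p^2\mid D$.
\end{Thm}

Thus Conjecture~\ref{conj} holds with error $O(D^{-\delta})$ for $k\geq3$, and for the sum of squares in all dimensions, including $(k,n)=(2,4)$. For planes and arbitrary $Q$ it holds outside finitely many square classes of $D$. Exceptions do occur.

\begin{Thm}[A counterexample]\label{thm:counter}
Let $n\geq4$, $k=2$ and $Q=3x_1^2+3x_2^2+4x_3^2+\dots+4x_n^2$. For every prime $p\equiv7\pmod{12}$ the set $\cH(p^2)$ is non-empty, and $L(\Z)$ is a square lattice for every $L\in\cH(p^2)$.
\end{Thm}

For $k>n-k$ the results hold with the roles of $L$ and $L^\perp$ exchanged; see \S\ref{sec:dual}.

\begin{remark}[Sharpness]
The shapes $[L(\Z)]$ lie in a set of $O(E(D)^{O(1)})$ points. A bump function avoiding them shows that the error term in Theorem~\ref{thm:main} is optimal up to the values of $A$ and $\delta$. Theorem~\ref{thm:counter} shows that the bound $D/p^2$ is attained, and refutes the expectation in \cite[Remark 1.8]{AMW}. The obstruction comes from Hilbert reciprocity. It is akin to the spinor exceptions of ternary forms and to the examples in \cite{BR}.
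\end{remark}

\begin{remark}[Recent inputs]\label{rem:inputs}
The proof of Theorem~\ref{thm:main} cites two preprints. For $n\geq5$ we use a theorem of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}. For $k=2$ we use the quasi-Riemann hypothesis for Dirichlet $L$-functions, proved in \cite{OAI} (see also \cite{Liu}), solely to find split primes. For $n\geq5$ we give a second proof, from published results only, of the criterion and of equidistribution in the cases listed in Theorem~\ref{thm:size}; see \S\ref{sec:proofmoduli}.
\end{remark}

\begin{remark}[Methods]
The stabilizer of $L$ is essentially a product of two commuting groups. The idea of exploiting this by disjointness is from \cite[Remark 1.7]{AMW}, and correlations under shifts by small ideals are used in \cite{BBR}. We apply it as a bilinear estimate which needs no information on the two shape functions beyond their size. The orbits of the pointwise stabilizer of $L$ were used by Ellenberg and Venkatesh \cite{EV}. To remove the power-free assumption, we compare the masses of different genera of the same determinant.
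\end{remark}

\subsection{A strengthening}
Consider pairs $(L,\Lambda)$, where $L\in\Gr(\R)$ and $\Lambda\subset\R^n$ is a lattice meeting $L$ in a lattice. Identify pairs which differ by a map of positive determinant acting by scalars on $L$ and on $L^\perp$. The classes $[L,\Lambda]$ form the \emph{moduli space of basis extensions} $\cY$ of \cite[\S1.1]{AMW}. Its Haar measure is recalled in \S\ref{sec:moduli}.

\begin{Thm}\label{thm:moduli}
Let $n\geq5$, $2\le k\le n-k$ and $\cH(D_i)\ne\emptyset$. The sets $\{[L,\Z^n]:L\in\cH(D_i)\}$ equidistribute in $\cY$ if and only if $E(D_i)\to\infty$.
\end{Thm}

For $k\geq3$ the condition holds whenever $D_i\to\infty$, so \cite[Conjecture 1.9]{AMW} is true. The case $k=2$ answers the question in \cite[\S1.2]{AMW} for all $n\geq5$.

\subsection{Further questions}
We do not prove equidistribution in $\cY$ for $(k,n)=(2,4)$, and we obtain no rate in Theorem~\ref{thm:moduli}. Neither is part of the two conjectures.

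\subsection{Organization of the paper}
Part 1 treats single adelic orbits. We prove equidistribution in each factor in \S\ref{sec:individual}, for triples in \S\ref{sec:triples}, and in $\cY$ in \S\ref{sec:moduli}. In Part 2 we split $\cH(D)$ into packets and compare their masses (\S\ref{sec:packets}), and then deduce the theorems (\S\ref{sec:proofs}). The appendix proves the form of Duke's theorem that we need.

\subsection{Notation}\label{sec:notation}
We put $m=n-k$ and assume $2\le k\le m$ until \S\ref{sec:dual}. A prime is \emph{good} if it does not divide $2\Delta$. Implied constants may depend on $Q$. So may the large constant $A$ and the small constant $\delta>0$, which can change from line to line.

For a group $\bG$ over $\Q$ we write $[\bG]=\bG(\Q)\backslash\bG(\A)$ and use the invariant probability measure. A function has \emph{level} $N$ if it is invariant under the principal congruence subgroup modulo $N$. Adelic elements act on lattices through their finite part.

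On compact spaces $\|f\|_A$ is the $C^A$-norm. Suppose that $f$ is a function on $\cS_d$, supported on unimodular lattices with no non-zero vector shorter than $1/Y$, where $Y\geq1$ is minimal. Then $\|f\|_A$ is $Y^A$ times the $C^A$-norm of its lift to $\SL_d(\Z)\backslash\SL_d(\R)$. We also allow constant functions, with $\|1\|_A=1$.

\subsubsection{Lattices}
We write $M^\#$ for the dual lattice and $Q[X]$ for the Gram matrix of the columns of $X$. Passing to a sublattice of bounded index changes $\td$ by a bounded factor, and $\td(M)\le\td(M^\#)^{d-1}$ in rank $d$.

A \emph{pair} $(L,\Lambda)$ consists of $L\in\Gr(\Q)$ and a lattice $\Lambda\subset V$ in the genus of $\Z^n$. Its invariants are $D=\disc(L\cap\Lambda)$ and $\tD=\td(L\cap\Lambda)$. By \cite[Proposition B.6]{AMW},
\begin{equation}\label{eq:perp}
\td(L^\perp\cap\Lambda)\gg\tD .
\end{equation}
We fix representatives $\Lambda_1=\Z^n,\dots,\Lambda_h$ for the classes in the genus.

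\subsubsection{Orbital integrals}
Let $\rho:\Spin_Q\to\SO_Q$ be the covering map. Put
\[
\bH_1=\Spin(L),\qquad \bH_2=\Spin(L^\perp),\qquad \bH_L=\bH_1\times\bH_2\to\Spin_Q .
\]
A function $f$ on $\Gr(\R)\times\cS_k\times\cS_m$, or on $\cY$, gives a function of $L\in\Gr(\Q)$ by evaluation at the triple of $L$, or at $[L,\Z^n]$. Define
\[
f^\sharp(L,\Lambda)=\sum_{\gamma\in\Or_Q(\Q),\ \gamma\Lambda=\Z^n}f(\gamma L),\qquad
I_f(L,\Lambda)=\int_{[\bH_L]}f^\sharp(L,\rho(h)\Lambda)\,dh .
\]
Both depend only on the isometry class of the pair. Let $\kappa(\Lambda)$ be the mean over $s\in[\Spin_Q]$ of the number of $\gamma\in\Or_Q(\Q)$ with $\gamma\rho(s)\Lambda=\Z^n$. This is a positive constant on the spinor genus of $\Z^n$ and is zero elsewhere.

\part{Homogeneous results}

In this part $(L,\Lambda)$ is a pair with $\Lambda\in\{\Lambda_1,\dots,\Lambda_h\}$.

\section{Individual equidistribution}\label{sec:individual}

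\subsection{Tori}
Let $B$ be a fixed totally definite quaternion algebra over a totally real field $F$, or let $B=\mathrm{M}_2(\Q)$ and $F=\Q$. Fix a maximal order $\mathcal O$, and put $\mathsf G=B^\times/F^\times$. Let $K\subset B$ be a CM extension of $F$, let $\mathsf T=K^\times/F^\times$, and let $\fd$ be the absolute value of the discriminant of $K\cap\mathcal O$ over $\Z$. In the definite case put $g=1$. In the split case choose $g\in\mathsf G(\R)$ with $g^{-1}\mathsf T(\R)g=\mathrm{PSO}_2(\R)$, and consider only test functions coming from $\cS_2$.

\begin{Prop}\label{prop:toric}
For $t\in\mathsf T(\A_F)$ let $\nu_t$ be the invariant probability measure on $\mathsf G(F)\mathsf T(\A_F)^8tg$, where the exponent denotes eighth powers. Let $\psi$ be a smooth function of level $N$, and let $\psi^+$ be its average over the orbits of the norm one group $B^1(\A_F)$. Then
\[
|\nu_t(\psi)-\psi^+(t)|\ll N^A\|\psi\|_A\,\fd^{-\delta}.
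\]
\end{Prop}

The proof is in the appendix. We apply it as follows. If $\mathbf S\to\mathsf T$ is an isogeny of tori whose kernel is killed by $8$, the eighth power map of $\mathsf T$ factors through $\mathbf S$. The image of the measure on $[\mathbf S]$, translated by $g$, is therefore an average of measures $\nu_t$ with $t$ in the image of $\mathbf S(\A)$.

\subsection{Shapes}

\begin{Prop}\label{prop:shapes}
For a lattice $M\subset V$ of rank $d\geq2$ and a smooth function $f$ on $\cS_d$,
\[
\int_{[\Spin(M\otimes\Q)]}f([\rho(h)M])\,dh=\int f+O\big(\|f\|_A\,\td(M)^{-\delta}\big).
\]
\end{Prop}

\begin{proof}
For $d=2$ the spin group maps onto a torus of $\mathrm{PGL}_2$ with kernel of order $4$. The associated order has discriminant $\asymp\td(M)$, and $f^+=\int f$. So Proposition~\ref{prop:toric} applies.

For $d\geq3$ we use \cite[Theorem 1.5 and \S3]{EMMV}. That theorem concerns a maximal semisimple subgroup of a simply connected group, here $\SO_d\subset\SL_d$. It states that an orbit $Y$ of the adelic points of the simply connected cover of the subgroup equidistributes, with error $\mathrm{vol}(Y)^{-\delta}$ times a Sobolev norm. In our case $\mathrm{vol}(Y)$ is at least a constant times the number of classes in the spinor genus of $M$. The genus has mass $\gg\td(M)^{1/2-\varepsilon}$ by the mass formula (see \eqref{eq:beta}). It splits into $O(\td(M)^\varepsilon)$ spinor genera of equal mass.
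\end{proof}

\subsection{Subspaces}
Let $\bG^\flat$ be $\SO_Q$ if $n\geq5$, and the adjoint group of $\SO_Q$ if $n=4$. Let $X^+$ be the image of $[\Spin_Q]$ in $[\bG^\flat]$.

\begin{Prop}\label{prop:subspaces}
For a smooth function $\psi$ of level $N$ on $[\bG^\flat]$,
\[
\int_{[\bH_L]}\psi=\int_{X^+}\psi+O\big(N^A\|\psi\|_A\,\tD^{-\delta}\big).
\]
\end{Prop}

\begin{proof}
Let $n\geq5$, so that $m\geq3$. By \cite[Corollary 2.3]{ELMW}, the integral of $\psi$ over $[\bH_2]$ differs from $\int_{X^+}\psi$ by $O(N\|\psi\|_{C^1}\mu^{-\delta})$, where $\mu$ is the least non-zero value of $Q$ on $L(\Z)$.

Write $h_1\in\bH_1(\A)$ as $\sigma b$, with $\sigma\in\Spin_Q(\Q)$ and $b$ in a fixed compact set. Apply this estimate to $\rho(\sigma)^{-1}L$ and $\psi(\cdot\,b)$. We obtain the same estimate for $\int\psi(h_2h_1)\,dh_2$, with $\mu$ replaced by the minimum of $Q$ on $\rho(h_1)(L\cap\Lambda)$. Now apply Proposition~\ref{prop:shapes} to a smooth cutoff with $Y$ a small power of $\tD$. It shows that this minimum exceeds $\tD^{1/2k}$ outside a set of $h_1$ of measure $O(\tD^{-\delta})$. Integrating over $h_1$ gives the claim.

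Let $n=4$. The even Clifford algebra $B$ of $Q$ is a totally definite quaternion algebra over $F=\Q[x]/(x^2-\Delta)$. We have $\Spin_Q=B^1$ and $\bG^\flat=B^\times/F^\times$, and the trace zero elements of $B$ form $\so(V)$. The group $\bH_L$ maps with kernel of order $8$ onto a torus $K^\times/F^\times$. The trace zero elements of $K$ form $\so(L)\oplus\so(L^\perp)$. We apply Proposition~\ref{prop:toric} once if $F$ is a field, and successively in the two factors if $F=\Q^2$. It remains to show that $\fd\gg\tD$ in each factor.

Non-zero elements of $K\cap\mathcal O$ have length $\gg1$. By Minkowski's theorem the order therefore has a basis of length $O(\fd^{1/2})$. So it contains a trace zero element $x\neq0$ of length $O(\fd^{1/2})$. A bounded multiple of $x$ acts as a skew endomorphism of $\Lambda$, which is non-zero on one of the lattices $M=L\cap\Lambda$ or $M=L^\perp\cap\Lambda$. If $\widetilde T$ is the primitive multiple of the Gram matrix of $M$, the skew endomorphisms of $M$ are the integer multiples of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\widetilde T$. Taking determinants gives $\td(M)\ll\fd$, and we conclude by \eqref{eq:perp}.
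\end{proof}

\section{The dynamical version of the theorem for triples}\label{sec:triples}

Call a good prime $p\nmid D$ \emph{useful} if either $k\geq3$, or $k=2$ and both $-D$ and $\Delta$ are squares modulo $p$. At a useful prime, $\Lambda\otimes\Z_p$ is the orthogonal sum of its intersections with $L$ and $L^\perp$. Both summands are unimodular and isotropic.

\begin{Thm}\label{thm:dyntriples}
There is $\eta>0$ with the following property. Put $P=\tD^\eta$, and suppose that $[P,2P]$ contains at least $P^{1/2}$ useful primes. Then for $f=f_0\otimes f_1\otimes f_2$,
\[
I_f(L,\Lambda)=\kappa(\Lambda)\int f+O\Big(\tD^{-\delta}\prod_j\|f_j\|_A\Big).
\]
\end{Thm}

\begin{proof}
We may assume that $\tD$ is large and that $\|f_j\|_A=1$. On $[\SO_Q]$ define
\[
\phi(g)=\sum_{\gamma\in\Or_Q(\Q),\ \gamma g\Lambda=\Z^n}f_0(\gamma g_\infty L).
\]
It has bounded level and bounded norm, and its mean over $[\Spin_Q]$ is $\kappa(\Lambda)\int f_0$. Put $u_1(h_1)=f_1([\rho(h_1)(L\cap\Lambda)])$, and define $u_2$ in the same way from $f_2$ and $L^\perp$. Then
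\begin{equation}\label{eq:bilinear}
I_f(L,\Lambda)=\iint\phi(h_1h_2)\,u_1(h_1)\,u_2(h_2)\,dh_1\,dh_2 .
\end{equation}

\textsc{Transfer to $\bG^\flat$ when $n=4$.}
The centre of $\Spin_Q$ acts on $V$ by $\pm1$, so its adelic points fix $\phi$. An element of $B^\times$ whose reduced norm is everywhere locally a square lies in $F^\times B^1$. Together these facts show that $\phi$ descends to $X^+$. Now $X^+$ is a compact orbit of a closed normal subgroup of $\bG^\flat(\A)$. Hence there is a fixed compact open $U\subset\bG^\flat(\A_f)$ with $\phi(xu)=\phi(x)$ whenever $u\in U$ and $x,xu\in X^+$. Extend $\phi$ to $X^+U$ by $U$-invariance, and by zero elsewhere.

The mean of $\phi$ contributes the main term to \eqref{eq:bilinear}, by Proposition~\ref{prop:shapes} and \eqref{eq:perp}. So we may assume that $\phi$ has mean zero on $X^+$. We show that \eqref{eq:bilinear} is then $O(\tD^{-\delta})$ for arbitrary $u_1,u_2$ bounded by $1$.

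\textsc{The shifts.}
Choose disjoint sets $\Pi_1,\Pi_2$ of $R\asymp P^{1/2}$ useful primes in $[P,2P]$. For $p\in\Pi_j$ there is $a_p\in\bH_j(\Q_p)$ acting as $\diag(p^2,p^{-2},1,\dots,1)$ in some basis of $\Lambda\otimes\Z_p$. Right translation by $a_p$ multiplies levels by at most $p^A$ and preserves $\|\cdot\|_A$. If $p\ne p'$, and $\psi$ has mean zero on $X^+$ and level prime to $pp'$, then
\begin{equation}\label{eq:mixing}
|\langle a_p\psi,a_{p'}\psi\rangle_{X^+}|\ll P^{-\delta}\|\psi\|_\infty^2 .
\end{equation}
Indeed, $\psi$ and $a_{p'}\psi$ are fixed by $\Spin_Q(\Z_p)$. By strong approximation they are orthogonal to all $\Spin_Q(\Q_p)$-invariant vectors. For $n\geq5$ this group has rank at least two, and \eqref{eq:mixing} is the uniform decay of matrix coefficients \cite{Oh}. For $n=4$ it is $\SL_2(\Q_p)^2$, and $a_p$ lies in the double coset of $\diag(p,p^{-1})$ in both factors. Then \eqref{eq:mixing} follows from the bounds towards the Ramanujan conjecture \cite{BB}.

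\textsc{First step.}
Let $\psi$ have mean zero on $X^+$, bounded norm, and level $O(P^A)$ prime to $\Pi_2$. Let $|u|\le1$. Substitute $h_2a_p$ for $h_2$, average over $p\in\Pi_2$, and apply the Cauchy--Schwarz inequality. This gives
\[
\Big|\iint\psi(h_1h_2)u(h_1)\Big|^2\le\frac1{R^2}\sum_{p,p'\in\Pi_2}\int_{[\bH_L]}a_p\psi\cdot\overline{a_{p'}\psi}
\ll\frac1R+P^{-\delta}+P^A\tD^{-\delta},
\]
by Proposition~\ref{prop:subspaces} and \eqref{eq:mixing}. For small $\eta$ the right-hand side is at most a constant times a negative power of $\tD$.

\textsc{Second step.}
In \eqref{eq:bilinear} substitute $h_1a_p$ for $h_1$ and average over $p\in\Pi_1$. The function $u_2$ is unaffected, so the Cauchy--Schwarz inequality removes it. The square of the absolute value of \eqref{eq:bilinear} is at most
\[
\frac1{R^2}\sum_{p,p'\in\Pi_1}\Big|\iint\psi_{p,p'}(h_1h_2)\,u_1(h_1a_p)\overline{u_1(h_1a_{p'})}\Big|,
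\qquad \psi_{p,p'}=a_p\phi\cdot\overline{a_{p'}\phi}.
\]
The means of the functions $\psi_{p,p'}$ over $X^+$ contribute $O(R^{-1}+P^{-\delta})$, by \eqref{eq:mixing}. The first step applies to what remains.
\end{proof}

\section{The dynamical version of the theorem for basis extensions}\label{sec:moduli}

In this section $n\geq5$, so $m\geq3$.

\begin{Thm}\label{thm:dynmoduli}
Fix $\Lambda$ and a prime $p$. Let $(L_i,\Lambda)$ be pairs with $\tD\to\infty$ such that $L_i^\perp$ is isotropic over $\Q_p$. Then $I_f(L_i,\Lambda)\to\kappa(\Lambda)\int f$ for every bounded continuous $f$ on $\cY$ or on $\Gr(\R)\times\cS_k\times\cS_m$.
\end{Thm}

Let $\bA\subset\SL_n$ be the stabilizer of the basis vectors $e_1,\dots,e_k$, so that $\bA=\SL_m\ltimes\mathrm M_{k\times m}$. Put $\bG=\Spin_Q\times\bA$ and $L_0=\R^k\times\{0\}$. Given $x\in\cS_k$, choose $\tau\in\SL_k(\R)$ with $[\tau\Z^k]=x$ and put $t=\diag(\tau,I_m)$. For $f$ on $\cY$ let
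\[
\bar f(x)=\iint f([rL_0,\ r\,t\,a\Z^n])\,dr\,da .
\]
Here $r$ runs over the isometries from standard $\R^n$ to $(\R^n,Q)$, and $a$ over $\bA(\R)/\bA(\Z)$. The function $\bar f$ is well defined and continuous, and the Haar measure on $\cY$ is given by $\int f=\int\bar f$. The map $[L,\Lambda]\mapsto(L,[L\cap\Lambda],[L^\perp\cap\Lambda^\#])$ sends it to the product measure.

We first show that the orbits of $\bH_2$ alone equidistribute in the fibres over $\cS_k$.

\subsection{Orbits of the pointwise stabilizer}
We use the following theorem of Gorodnik and Oh \cite[Theorem 1.7]{GO}, in the form stated in \cite[Theorem 3.2]{AMW}. A group is \emph{strongly isotropic} at $p$ if none of its $\Q_p$-simple factors is compact.

\begin{Thm}\label{thm:GO}
Let $\mathbf L_i\subset\mathbf J$ be simply connected semisimple $\Q$-groups, with every $\mathbf L_i$ strongly isotropic at $p$. Let $x_i\in\mathbf J(\A)$. Suppose that the invariant probability measures on $\mathbf J(\Q)\mathbf L_i(\A)x_i$ converge to a probability measure $\mu$. Then, along a subsequence, there are a connected $\Q$-subgroup $\mathbf M$ and $\delta_i\in\mathbf J(\Q)$ with $\delta_i\mathbf L_i\delta_i^{-1}\subset\mathbf M$.

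Moreover, for each compact open $W\subset\mathbf J(\A_f)$ there are $x\in\mathbf J(\A)$, $l_i\in\mathbf L_i(\A)$ and a normal subgroup $M_0\subset\mathbf M(\A)$ of finite index as follows. We have $\delta_il_ix_i\to x$, and on $W$-invariant functions $\mu$ agrees with the invariant probability measure on $\mathbf J(\Q)M_0x$.
\end{Thm}

Let $L_i$ be as in Theorem~\ref{thm:dynmoduli}. Let $g_i\in\GL_n(\Q)$ be such that $g_i$ and $g_i^{-1}$ have bounded denominators and the first $k$ columns of $g_i$ span $L_i$. Let $T_i$ be the Gram matrix of these columns, and assume that $T_i^{-1}\to0$. We can write
\begin{equation}\label{eq:iwasawa}
g_i=r_iu_it_ia_i ,
\end{equation}
where $r_i$ is an isometry with $r_iL_0=L_i$, $u_i=\diag(\lambda_iI_k,\lambda_i'I_m)$ with $\lambda_i,\lambda_i'>0$, $t_i=\diag(\tau_i,I_m)$ with $\tau_i=(\det T_i)^{-1/2k}T_i^{1/2}$, and $a_i\in\bA(\R)$. Embed $\Spin(L_i^\perp)$ in $\bG$ by $\iota_i(h)=(h,g_i^{-1}\rho(h)g_i)$, and let $\mathbf L_i$ be the image.

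\begin{Prop}\label{prop:fibre}
The orbits $\bG(\Q)\mathbf L_i(\A)a_i^{-1}$ equidistribute in $[\bG]$.
\end{Prop}

\begin{proof}
Let $\mu$ be a weak-$*$ limit. Consider the proper map $[\bG]\to\cS_m$ sending a point to $[C_\infty^{-1}C_f\Z^m]$, where $C$ is the lower right block of its $\bA$-component. It sends $\iota_i(h)a_i^{-1}$ to $[\rho(h)M_i]$, where $M_i$ is the orthogonal projection of $g_i\Z^n$ to $L_i^\perp$. The lattice $M_i$ is commensurable with $(L_i^\perp\cap\Lambda)^\#$ with bounded index. Hence $\td(M_i)\to\infty$ by \eqref{eq:perp}, and $\mu$ is a probability measure by Proposition~\ref{prop:shapes}.

Embed $[\bG]$ as a closed subset of $[\mathbf J]$, where $\mathbf J=\Spin_Q\times\SL_n$. The groups $\mathbf L_i$ are strongly isotropic at $p$ by \cite[Proposition 2.7]{AMW}, so Theorem~\ref{thm:GO} applies with $x_i=a_i^{-1}$. Since $l_ix_i$ fixes $e_1,\dots,e_k$, the rational vectors $\delta_ie_j$ ($j\le k$) converge adelically. They are therefore eventually constant. After conjugating $\mathbf M$ by a rational element we may assume $\delta_i=(\sigma_i,\beta_i)\in\bG(\Q)$, and then $x\in\bG(\A)$.

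It suffices to show that $\bG\subset\mathbf M$. Indeed, each $\bG(\Q_v)$ is generated by divisible subgroups and then lies in every $M_0$. So $\mu$ is invariant under a dense subgroup of $\bG(\A)$.

The group $\delta_i\mathbf L_i\delta_i^{-1}$ is the one attached to $L_i'=\rho(\sigma_i)L_i$ and $g_i'=\rho(\sigma_i)g_i\beta_i^{-1}$. Write $l_i=\iota_i(h_i)$ and $\delta_il_i=(s_i,b_i)$. The finite parts of $s_i$ and $b_i$ are bounded, and at every place $g_i'=\rho(s_i)g_ib_i^{-1}$ and $L_i'=\rho(s_i)L_i$. Thus $g_i'$ and its inverse have bounded denominators, $T_i$ is unchanged, and $\tD$ changes by a bounded factor. We may therefore rename and assume $\mathbf L_i\subset\mathbf M$ for all $i$. Let
\[
\fm=\mathrm{Lie}(\mathbf M\cap\bG)\subset\so(V)\oplus(\fsl_m\ltimes\mathrm M_{k\times m}).
\]

\textsc{The factor $\so(V)$.}
Let $\fm_0$ be the projection of $\fm$ to $\so(V)=\bigwedge^2V$, and put $W=L_i^\perp$. Then $\fm_0\supset\bigwedge^2W$. As $W$ is an absolutely irreducible $\so(W)$-module,
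\[
\textstyle\fm_0=\bigwedge^2W\oplus(W\wedge U_i)\oplus\mathfrak c_i\qquad\text{with }U_i\subset L_i,\ \mathfrak c_i\subset\bigwedge^2L_i .
\]
Taking brackets shows that $\mathfrak c_i$ contains $\bigwedge^2U_i$ and preserves $U_i$. Hence $\so(W+U_i)$ is a semisimple ideal of $\fm_0$, and $\fm_0$ has only finitely many such ideals. If $\fm_0\neq\so(V)$, the vectors killed by this ideal form a non-zero subspace of $L_i$. Then infinitely many $L_i$ share a non-zero rational vector. This is impossible, since $T_i^{-1}\to0$ and $g_i^{-1}$ has bounded denominators.

\textsc{The factor $\fsl_m$.}
The projection of $\fm$ to $\fsl_m$ contains $\so(R_i)$, where $R_i$ is the Gram matrix of $M_i$ in the basis given by $g_i$. These subalgebras are maximal. If the projection were proper, they would all coincide, and the $R_i$ would all be proportional. This contradicts $\td(M_i)\to\infty$.

The algebras $\so(V)$ and $\fsl_m$ are simple. They are not isomorphic, as only the first is compact over $\R$. By Goursat's lemma $\fm$ maps onto their sum.

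\textsc{The unipotent radical.}
Write $Q[g_i]=\left(\begin{smallmatrix}T_i&B_i\\B_i^t&*\end{smallmatrix}\right)$ and $Y_i=T_i^{-1}B_i$. The columns of $g_i\binom{-Y_i}{I_m}$ span $L_i^\perp$. So the $\bA$-components of the elements of $\mathrm{Lie}(\mathbf L_i)$ are
\[
\begin{pmatrix}0&-Y_iZ\\0&Z\end{pmatrix},\qquad Z\in\so(R_i).
\]
By the Levi--Malcev theorem, $\fm$ contains $\so(V)$ and all matrices of this form with a fixed rational $Y_0$ in place of $Y_i$ and with $Z\in\fsl_m$. Put $\mathfrak n=\fm\cap\mathrm M_{k\times m}$. Then $(Y_i-Y_0)\,\so(R_i)\subset\mathfrak n$.

The space $\mathfrak n$ is stable under right multiplication by $\fsl_m$. If it is proper, there is thus a rational row vector $\ell\neq0$ with $\ell\,\mathfrak n=0$, and then $\ell Y_i=\ell Y_0$ for all $i$. Consider
\[
v_i=g_i\binom{T_i^{-1}\ell^t}{0}\in V\setminus\{0\}.
\]
Its inner products with the columns of $g_i$ are the entries of the fixed vector $(\ell,\ell Y_0)$. So $v_i$ has bounded denominators. But $Q(v_i)=\ell T_i^{-1}\ell^t\to0$, a contradiction. Hence $\fm=\mathrm{Lie}(\bG)$.
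\end{proof}

\subsection{Proof of Theorem~\ref{thm:dynmoduli}}
For a function on $\cY$ put $\Lambda_L=\Lambda$. For a function on triples we follow \cite[\S6.3]{AMW}. Let $\Lambda_L$ be spanned by $L\cap\Lambda$ and by lifts to $\Lambda^\#$ of a basis of $\Lambda^\#/(L\cap\Lambda^\#)$. Then
\[
\Delta\Lambda\subset\Lambda_L\subset\Lambda^\#,\qquad L\cap\Lambda_L=L\cap\Lambda,\qquad L^\perp\cap\Lambda_L^\#=L^\perp\cap\Lambda ,
\]
and we pull $f$ back to $\cY$. In both cases, for $h\in\bH_L(\A)$,
\[
f^\sharp(L,\rho(h)\Lambda)=\sum_{\gamma\rho(h)\Lambda=\Z^n}f([\gamma L,\gamma\rho(h)\Lambda_L]).
\]

Suppose first that $[L_i\cap\Lambda]\to x\in\cS_k$. We claim that
\begin{equation}\label{eq:fibrelimit}
\int_{[\Spin(L_i^\perp)]}f^\sharp(L_i,\rho(h)\Lambda)\,dh\to\kappa(\Lambda)\bar f(x).
\end{equation}
Let $g_i$ be a basis of $\Lambda_{L_i}$ extending a reduced basis of $L_i\cap\Lambda$. Along a subsequence, $r_i$ and $t_i$ in \eqref{eq:iwasawa} converge, and so $T_i^{-1}\to0$. On $[\bG]$ define
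\[
\Phi_i(s,a)=\sum_{\gamma\rho(s)\Lambda=\Z^n}f\big([\gamma\rho(s_\infty)r_iL_0,\ \gamma\rho(s_\infty)\,r_it_i\,a_\infty^{-1}a_f\Z^n]\big).
\]
The map $r_it_ia_ig_i^{-1}=r_iu_i^{-1}r_i^{-1}$ acts by positive scalars on $L_i$ and $L_i^\perp$. It follows that $\Phi_i(\iota_i(h)a_i^{-1})=f^\sharp(L_i,\rho(h)\Lambda)$.

The $\Phi_i$ are uniformly bounded and converge locally uniformly. Averaging over $\Spin_Q(\R)$ and $[\bA]$ shows that their limit has integral $\kappa(\Lambda)\bar f(x)$. Here the two orientation classes of $r$ give the same average, because $\diag(1,\dots,1,-1)$ normalizes $\bA$ and commutes with $t$. Now Proposition~\ref{prop:fibre} gives \eqref{eq:fibrelimit}.

In general, let $h_1\in\Spin(L_i)(\A)$. The pair $(L_i,\rho(h_1)\Lambda)$ is isometric to a pair $(L',\Lambda_j)$ with $\kappa(\Lambda_j)=\kappa(\Lambda)$ and with the same local invariants. By \eqref{eq:fibrelimit}, the integral over $h_2$ in $I_f(L_i,\Lambda)$ equals
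\[
\kappa(\Lambda)\bar f([\rho(h_1)(L_i\cap\Lambda)])+o(1),
\]
uniformly while this shape stays in a compact set. Integrate over $h_1$ and use Proposition~\ref{prop:shapes}.\qed

\part{From orbits to the main theorems}

\section{Packets and their masses}\label{sec:packets}

\subsection{Packets}
A \emph{packet} $\cP$ is a class of pairs under isometry at every prime. The invariants $D$ and $\tD$, and the genus of $L\cap\Lambda$, are constant on it. Its mass is $\mass(\cP)=\sum|\mathrm{Aut}(L,\Lambda)|^{-1}$, summed over its global isometry classes.

Fix $(L,\Lambda)\in\cP$ and put $\mathbf O_L=\Or(L)\times\Or(L^\perp)$. By the theorems of Hasse--Minkowski and Witt, the classes in $\cP$ are those of the pairs $(L,h\Lambda)$ with $h\in\mathbf O_L(\A)$. Each class occupies a part of $[\mathbf O_L]$ of measure proportional to $|\mathrm{Aut}|^{-1}$. Also $\rho(\bH_L(\A))$ is normal in $\mathbf O_L(\A)$. Therefore
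\begin{equation}\label{eq:unfold}
\sum_{L':\,(L',\Z^n)\in\cP}f(L')=\mass(\cP)\int_{[\mathbf O_L]}f^\sharp(L,h\Lambda)\,dh=\mass(\cP)\int_{[\mathbf O_L]}I_f(L,h\Lambda)\,dh .
\end{equation}
Put $\theta(\cP)=\int_{[\mathbf O_L]}\kappa(h\Lambda)\,dh$. Call $\cP$ \emph{relevant} if it contains a pair whose lattice lies in the spinor genus of $\Z^n$. Other packets do not meet $\cH(D)$. Let $E^*=E^*(D)\geq E(D)$ be the largest value of $\tD$ on a relevant packet of discriminant $D$.

\begin{Lem}\label{lem:relevant}
Relevant packets have $\theta(\cP)\asymp1$. If $n\geq5$, or if a good prime divides $D$ to an odd power, every packet of discriminant $D$ is relevant.
\end{Lem}

\begin{proof}
The set $J=\Or_Q(\Q)\rho(\Spin_Q(\A))\mathrm{Stab}(\Z^n)$ is an open normal subgroup of finite index in $\Or_Q(\A)$, since $\rho(\Spin_Q(\A))$ contains all commutators. If $\Lambda$ is in the spinor genus of $\Z^n$, then $h\Lambda$ is in it exactly when $h\in J$. This holds on a subset of $[\mathbf O_L]$ of measure at least $[\Or_Q(\A):J]^{-1}$.

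For the second claim, it suffices to obtain every class in $\A_f^\times/(\A_f^\times)^2$ as a product of spinor norms from $\mathbf O_L(\A_f)\cap\SO_Q(\A_f)$, $\SO_Q(\Q)$ and $\mathrm{Stab}(\Z^n)$. If $m\geq3$, the group $\SO(L^\perp)(\A_f)$ already gives them all \cite[91:6, 92:5]{OM}. If $n=4$, the group $\SO(L)(\A_f)$ gives the norms from $K=\Q(\sqrt{-D})$, and $\SO_Q(\Q)$ gives $\Q_{>0}$ \cite[101:8]{OM}. Together they generate a subgroup of index two. A good prime $\ell$ dividing $D$ to an odd power ramifies in $K$. So this subgroup does not contain $\Z_\ell^\times$, which consists of spinor norms from $\mathrm{Stab}(\Z^n)$.
\end{proof}

\subsection{The mass formula}
For a symmetric $k\times k$ matrix $T$ over $\Z_p$, let $\alpha_p(T)$ be its primitive representation density. This is the volume of the set of primitive $X\in\mathrm M_{n\times k}(\Z_p)$ with $Q[X]=T$, for the quotient of the Haar measures on $X$ and on $T$. Suppose that $T$ is a Gram matrix of $L\cap\Lambda$ with $(L,\Lambda)\in\cP$. We let $\alpha_p(\cP)$ be the volume of the subset of those $X$ for which $(\mathrm{span}\,X,\Z_p^n)$ is isometric to the completion of $(L,\Lambda)$.

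Siegel's theorem with local conditions \cite[Ch.~X]{Kn} and the mass formula for the genus $\cG$ of $T$ give
\[
\mass(\cP)=C\,D^{(m-1)/2}\prod_p\beta_p(T)\,\alpha_p(\cP).
\]
Here $C$ depends only on $Q$ and $k$, and the product is taken over the primes in increasing order. The factor $\beta_p(T)$ depends only on the $\Z_p$-class of $T$. If $T$ has elementary divisors $p^{e_1}\mid\dots\mid p^{e_k}$ and $\nu=\sum e_i$, the explicit formula in \cite{CS} shows that, uniformly in $p$,
\begin{equation}\label{eq:beta}
\beta_p(T)\asymp p^{\frac12\sum_{i<j}(e_j-e_i)}=p^{\frac{k-1}2\nu-\sum_i(k-i)e_i}.
\end{equation}
Put $w_p(T)=\beta_p(T)\alpha_p(T)$. The packets above $\cG$ then have total mass
\[
w(\cG)=C\,D^{(m-1)/2}\prod_pw_p(T).
\]

\begin{Lem}\label{lem:local}
Let $p^N$ be the $p$-part of $p(2\Delta)^2$.
\begin{enumerate}
\item Whether $\alpha_p(T)\neq0$ depends only on $T$ modulo $p^N$. If $p$ is good and $T$ has corank less than $m$ modulo $p$, then $\alpha_p(T)\ne0$.
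\item If $T$ belongs to $\cP$, then $\alpha_p(\cP)\asymp\alpha_p(T)\asymp1$ uniformly in $p$, and $\alpha_p(\cP)=\alpha_p(T)$ for good $p$. In particular $\mass(\cP)\asymp w(\cG)$.
\end{enumerate}
\end{Lem}

\begin{proof}
At a primitive $X$, the image of the derivative of $X\mapsto Q[X]$ contains $2\Delta$ times every integral symmetric matrix. Hensel's lemma gives the first claim. It also shows that each non-empty residue class modulo $p^N$ of primitive solutions of $Q[X]=T$ has volume $\asymp p^{-Nd}$, where $d=nk-k(k+1)/2$. Over $\mathbb F_p$, a form of corank $r$ embeds in a non-degenerate space of dimension $k+r$. That space embeds in $\mathbb F_p^n$ if $r<m$. This proves (1).

Let $X\equiv X'\pmod{p^N}$ be two primitive solutions, and complete them to congruent matrices $g,g'\in\GL_n(\Z_p)$. Consider $u\mapsto Q[g'u]$ on matrices $u$ fixing $e_1,\dots,e_k$. The image of its derivative at the identity contains $2\Delta$ times every integral symmetric matrix with vanishing upper left block. Hensel's lemma gives $u$ with $Q[g'u]=Q[g]$. Then $g'ug^{-1}\in\Or_Q(\Z_p)$ maps $X$ to $X'$. So each residue class lies in one orbit, which proves (2) at the finitely many primes that are not good.

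For good $p$, Witt's theorem shows that the primitive solutions modulo $p$ form one orbit of $\Or_Q(\mathbb F_p)$, and this orbit has $\asymp p^d$ points. Since $\Or_Q(\Z_p)\to\Or_Q(\mathbb F_p)$ is onto, (2) follows.
\end{proof}

We shall modify genera locally, using the following fact \cite[Chs.~6 and 9]{Ca}. Replace the completions of a genus of determinant $D$ at finitely many primes by other integral forms of determinant $D$. If the Hasse invariant changes at an even number of primes, the result is again a genus of positive forms of determinant $D$.

\subsection{Most packets are admissible}
Let $M=M(D)$ be the total mass of the relevant packets of discriminant $D$.

\begin{Lem}\label{lem:imprimitive}
There is $\eta_1>0$ such that the packets of discriminant $D$ with $\tD<(E^*)^{\eta_1}$ have total mass $O((E^*)^{-1/6}M)$.
\end{Lem}

\begin{proof}
Let $\cP_0$ be a relevant packet with $\tD=E^*$, and let $\cG_0$ be its genus. Let $\cG$ be another genus of determinant $D$ with invariant $\tD$. At a good prime not dividing $\tD E^*$, both genera are the same power of $p$ times a unimodular form, and the determinants agree. So their completions are equivalent.

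The exponent in \eqref{eq:beta} is unchanged by scaling $T$. It lies between $\frac12v_p(\tD)$ and $\frac{k-1}2v_p(\tD)$. By Lemma~\ref{lem:local},
\[
\frac{w(\cG)}{w(\cG_0)}\ll_\varepsilon(\tD E^*)^\varepsilon\,\tD^{(k-1)/2}(E^*)^{-1/2}.
\]
By reduction theory there are $O(X^A)$ genera of determinant $D$ with $\tD<X$. Their total mass is thus $O(X^A(E^*)^{-1/3}w(\cG_0))$, and $w(\cG_0)\ll\mass(\cP_0)\le M$.
\end{proof}

The next lemma replaces the congruence conditions in the proof of Theorem~\ref{thm:moduli}.

\begin{Lem}\label{lem:anisotropic}
Let $n\geq5$. The packets of discriminant $D$ for which $L^\perp$ is anisotropic at each of the first $R\geq2$ good primes have total mass $O(M/R^2)$.
\end{Lem}

\begin{proof}
By Witt cancellation the condition depends only on the genus of $L\cap\Lambda$. Let $\mathcal B$ be the set of genera satisfying it, and let $p$ be one of the $R$ primes.

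The forms $\diag(1,\dots,1,u,D/u)$ with $u\in\Z_p^\times$ have $\alpha_p\ne0$ by Lemma~\ref{lem:local}. We claim that one of them, $T_p^*$, has isotropic complement in $V\otimes\Q_p$. If $\nu=v_p(D)$ is even, they are rationally equivalent to unimodular forms. So are their complements, which are isotropic as $m\geq3$. If $\nu$ is odd, both Hasse invariants occur as $u$ varies. At most one space of a given dimension $m\geq3$ and determinant is anisotropic, so the claim follows.

At most $2^k$ classes over $\Z_p$ have given elementary divisors. By \eqref{eq:beta} and Lemma~\ref{lem:local}, summing over all classes $T$ of determinant $D$,
\[
\sum_Tw_p(T)\ll p^{(k-1)\nu/2}\ll w_p(T_p^*).
\]
Choose two of the primes, $p$ and $p'$. In each genus of $\mathcal B$ replace the completions at $p,p'$ by $T_p^*,T_{p'}^*$. This changes exactly two Hasse invariants, so it gives a set of genera $\mathcal B_{p,p'}$. The last display shows $w(\mathcal B_{p,p'})\gg w(\mathcal B)$. These $\binom R2$ sets are disjoint, and all their packets are relevant by Lemma~\ref{lem:relevant}.
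\end{proof}

\subsection{Nearly primitive packets}

\begin{Prop}\label{prop:Estar}
Let $\cH(D)\ne\emptyset$.
\begin{enumerate}
\item If $k\geq3$, or if a good prime divides $D$ to an odd power, then $E^*\gg D$.
\item If $k=2$ and $n\geq5$, then $E^*\gg D/p^2$, where $p$ is $1$ or a good prime with $p^2\mid D$.
\item If $k=2$, at most $O(1+\log E^*)$ good primes divide $D$ and split in $\Q(\sqrt{-D})$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $T$ be a Gram matrix of $L(\Z)$ for some $L\in\cH(D)$. In (1) and (2) every packet is relevant. So it suffices to find a genus of determinant $D$, with all $\alpha_p\neq0$, whose entries have small greatest common divisor. We modify $T$ locally. Recall that $T$ is equivalent over $\Q_p$ to a form $\diag(a_1,\dots,a_k)$ with $\prod a_j=D$. We may take $a_1$ to be any non-zero value of $T$, and we may multiply $a_1,\dots,a_{k-1}$ by arbitrary squares if we adjust $a_k$.

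Suppose that $p$ is not good and $T\equiv0\pmod{p^{N+1}}$. Replace $T$ at $p$ by such a diagonal form with $v_p(a_j)\in\{N,N+1\}$ for $j<k$. Then $v_p(a_k)\geq N$, so the new form is congruent to $T$ modulo $p^N$ and has $\alpha_p\ne0$.

Suppose that $p$ is good and $T\equiv0\pmod p$. If $T$ represents a unit over $\Q_p$, choose $v_p(a_1)=0$ and $v_p(a_j)\in\{0,1\}$ for $1<j<k$. The new form is integral and primitive, with corank at most $k-1<m$. This always applies when $k\geq3$, since a form in three or more variables misses at most one square class.

Otherwise $k=2$, and we call $p$ exceptional. Then $\diag(1,D)$ has $\alpha_p\neq0$, and its Hasse invariant is opposite to that of $T$. Use this form at an even number of exceptional primes, leaving at most one. At the remaining prime use $\diag(a_1,D/a_1)$ with $v_p(a_1)=1$, which is congruent to $T$ modulo $p$. This proves (2), and (1) for $k\geq3$.

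If $k=2$ and a good prime $\ell$ divides $D$ to an odd power, then $\ell$ is not exceptional. The forms $\diag(u,D/u)$ with $u\in\Z_\ell^\times$ realize both Hasse invariants. We can then use $\diag(1,D)$ at every exceptional prime and correct the parity at $\ell$. This completes (1).

For (3), let $p\mid D$ be good and split. Then $L\otimes\Q_p$ is hyperbolic, and so is $\diag(1,D)$. By Lemma~\ref{lem:local} and Witt's theorem there is $g_p\in\SO_Q(\Q_p)$ such that $g_p\Z_p^n$ meets $L\otimes\Q_p$ in a lattice with Gram matrix $\diag(1,D)$. The spinor norm on $\SO(L)(\Q_p)$ is onto. Multiplying $g_p$ on the left by an element of this group, we can make its spinor norm trivial. Doing this at all such $p$ gives a relevant packet whose invariant $\tD$ is divisible by all of them.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:size}}
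We may assume that $E^*$ is large, since otherwise $E(D)\asymp E^*\asymp1$ and the estimate in Theorem~\ref{thm:main} is trivial. Let $\cP$ be a relevant packet with $\tD\geq(E^*)^{\eta_1}$, and put $P=\tD^\eta$.

We check the hypothesis of Theorem~\ref{thm:dyntriples}. If $k\geq3$, only $O(\log E^*)$ primes divide $D$, by Proposition~\ref{prop:Estar}(1). So the prime number theorem suffices.

Let $k=2$. By \cite[Theorem 1.1]{OAI}, no Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$. For a non-principal character $\chi$ modulo $r$, the explicit formula then gives
\[
\sum_{P\le p\le2P}\chi(p)\log p\ll P^{7/8}\log^2(rP).
\]
The characters of $\Q(\sqrt{-D})$ and $\Q(\sqrt{-D\Delta})$ are odd and have conductor $O(\tD)$. Their product is a fixed character. Hence $\gg P/\log P$ primes in $[P,2P]$ split in both fields. By Proposition~\ref{prop:Estar}(3), all but $O(\log E^*)$ of them are useful.

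Normalize $\|f_j\|_A=1$. Theorem~\ref{thm:dyntriples} and \eqref{eq:unfold} give
\begin{equation}\label{eq:packet}
\sum_{L:\,(L,\Z^n)\in\cP}f(L)=\mass(\cP)\Big(\theta(\cP)\int f+O\big((E^*)^{-\delta}\big)\Big).
\end{equation}
This also holds for $f=1$. The remaining packets contain $O((E^*)^{-1/6}M)$ elements of $\cH(D)$, by \eqref{eq:unfold} and Lemma~\ref{lem:imprimitive}. Summing over packets and using $\theta(\cP)\asymp1$, we find
\[
|\cH(D)|\asymp M,\qquad\sum_{L\in\cH(D)}\Big(f(L)-\int f\Big)\ll(E^*)^{-\delta}M .
\]
Since $E(D)\le E^*$, this is the estimate in Theorem~\ref{thm:main}. Product functions span a dense subspace, so $E(D_i)\to\infty$ implies equidistribution. Conversely, if $E(D_i)$ is bounded along a subsequence, the shapes $[L(\Z)]$ stay in a finite set along it.

Apply \eqref{eq:packet} with $f=1$ to a relevant packet with $\tD=E^*$. It shows that this packet meets $\cH(D)$, so $E(D)=E^*$. Theorem~\ref{thm:size} now follows from Proposition~\ref{prop:Estar}, except for planes and the sum of squares. In that case the constructions in \cite[Appendix A]{AMW} give, whenever $\cH(D)\neq\emptyset$, a plane in $\cH(D)$ containing a vector with $Q(v)\in\{1,2\}$. Hence $E(D)\geq D/4$.\qed

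\subsection{Proof of Theorem~\ref{thm:moduli}}\label{sec:proofmoduli}
Necessity follows as above. We prove equidistribution under the assumption $E^*(D_i)\to\infty$, both in $\cY$ and for triples. Together with Proposition~\ref{prop:Estar} and the bound just given for the sum of squares, this is also the second proof promised in Remark~\ref{rem:inputs}.

Fix $R\geq2$ and a bounded continuous $f$. Call a packet \emph{admissible} if $\tD\geq(E^*)^{\eta_1}$ and $L^\perp$ is isotropic at one of the first $R$ good primes. By Lemmas~\ref{lem:imprimitive} and~\ref{lem:anisotropic}, the other packets have total mass $(O(R^{-2})+o(1))M$. Theorem~\ref{thm:dynmoduli} applies to every sequence of pairs in admissible packets, after splitting it into finitely many subsequences. So \eqref{eq:packet} holds uniformly for admissible packets, with $o(1)$ as the error term. For large $R$ we obtain $|\cH(D_i)|\asymp M$ and
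\[
\limsup_{i\to\infty}\Big|\frac1{|\cH(D_i)|}\sum_{L\in\cH(D_i)}f(L)-\int f\Big|\ll\|f\|_\infty R^{-2}.
\]
Now let $R\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:counter}}
A prime $p\equiv7\pmod{12}$ can be written as $3x^2+4y^2$, with $x,y$ necessarily coprime. The vectors $xe_1+ye_3$ and $xe_2+ye_4$ span a primitive lattice with Gram matrix $pI_2$. So $\cH(p^2)\neq\emptyset$.

Let $L\in\cH(p^2)$, and let $T$ be the Gram matrix of a basis of $L(\Z)$. Let $C$ be the $2\times2$ matrix formed by the first two coordinates of this basis. Then $T\equiv3C^tC\pmod4$, and $\det C$ is odd because $\det T$ is odd. Hence $T$ represents $3$ modulo $4$.

Suppose that $T\not\equiv0\pmod p$. By the Chinese remainder theorem, $T$ takes a value $a\equiv3\pmod4$ prime to $p$. After removing an odd square factor we may assume that $a$ is taken at a primitive vector. Completing this vector to a basis gives $ac=b^2+p^2$ for some integers $b,c$. But $a$ has a prime factor $\ell\equiv3\pmod4$ with $\ell\ne p$, and such a prime cannot divide $b^2+p^2$.

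Therefore $T=pT'$ with $T'$ integral and $\det T'=1$. Such a form is equivalent to $I_2$.\qed

\subsection{Subspaces of large dimension}\label{sec:dual}
Let $k>m\geq2$. The lattice $(\Z^n)^\#$ is integral for the form $\Delta Q$, and the good primes are the same. The map $L\mapsto L^\perp$ sends $\cH(D)$ bijectively to the $m$-dimensional subspaces of discriminant $\Delta^{m-1}D$ for this lattice. The map $[L,\Lambda]\mapsto[L^\perp,\Lambda^\#]$ identifies the moduli spaces and their measures.

The only change is that the two shapes in a triple are now cut out by the dual of the ambient lattice. This alters $\td$ by bounded factors. In \S\ref{sec:triples} we define $u_1,u_2$ using $\Lambda^\#$. In \S\ref{sec:moduli} we take $\Lambda_L=\Lambda+(L\cap\Lambda^\#)$ for triples, and use the shape of $L\cap\Lambda^\#$. The proofs are otherwise unchanged. So Theorems~\ref{thm:main}, \ref{thm:size} and~\ref{thm:moduli} hold with $E(D)$ defined by $L^\perp(\Z)$, and with $m$ in place of $k$ in their hypotheses.

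\appendix
\section{Toric periods}

We prove Proposition~\ref{prop:toric}. The method is the standard route from subconvexity to Duke's theorem; see \cite{Du,CU,Ve}. We include it because we need arbitrary orders together with polynomial dependence on the level.

Fourier analysis on the compact group $[\mathsf T]$ gives
\[
\nu_t(\psi)=\sum_{\chi^8=1}\overline{\chi(t)}P_\chi(\psi),\qquad P_\chi(\psi)=\int_{[\mathsf T]}\psi(xg)\chi(x)\,dx .
\]
Only characters trivial on the part of $\mathsf T(\A_{F,f})$ of level $N$ contribute. By genus theory there are $O((N\fd)^\varepsilon)$ of them. The function $\psi^+$ is constant on the support of $\nu_t$, so we may assume $\psi^+=0$.

By spectral expansion it suffices to prove $P_\chi(\psi)\ll(N\lambda)^A\fd^{-\delta}$ in two cases. In the first, $\psi$ is a factorizable unit vector of level $N$ in an infinite-dimensional discrete representation $\pi$. In the second, $B$ is split and $\psi$ is a unitary Eisenstein series of level one. Here $\lambda$ is $1$ plus the Laplace eigenvalue.

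Write $K\cap\mathcal O=\mathcal O_F+\mathfrak f\mathcal O_K$ and $f=\mathrm N\mathfrak f$, so that $\fd=d_Kf^2$. Waldspurger's formula \cite[Theorem 1.4]{YZZ} gives
\begin{equation}\label{eq:wald}
|P_\chi(\psi)|^2\ll\frac{(N\fd)^\varepsilon\,|L(\frac12,\pi_K\otimes\chi)|}{d_K^{1/2}L(1,\eta_{K/F})^2L(1,\pi,\mathrm{Ad})}\prod_{v\mid N\fd}|I_v|,
\qquad I_v=\int_{\mathsf T(F_v)}\langle x\psi_v,\psi_v\rangle\chi_v(x)\,dx .
\end{equation}
The measure in $I_v$ gives volume one to the image $T_0$ of $\mathcal O_{K,v}^\times$. The factors at infinity and at the primes ramified in $B$ are bounded. For the Eisenstein series with parameter $\frac12+i\tau$, Hecke's formula gives the same bound, with $|\zeta(1+2i\tau)|^2$ in place of $L(1,\pi,\mathrm{Ad})$. Indeed, $\mathsf T(F_v)$ has an open dense orbit on the projective line, so the squared absolute value of the local Tate integral is $I_v$, up to the normalization of measures.

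\textsc{The local integrals.}
Let $B$ be split at $v$, with residue field of size $q$ and maximal ideal $\mathfrak p$. Put $c=v(\mathfrak f)$. Let $T_j$ be the image of $(\mathcal O_{F,v}+\mathfrak p^j\mathcal O_{K,v})^\times$, which has volume $\asymp q^{-j}$. Let $c'$ be the least $j$ with $\chi_v|_{T_j}=1$.

Consider the vertex of the Bruhat--Tits tree given by $\mathcal O$. It is fixed by $T_c$. For $j<c$, elements of $T_j\setminus T_{j+1}$ move it by the distance $2(c-j)$. Elements outside $T_0$ move it by $2c+|r|$, where $r\neq0$ is their class in $\mathsf T(F_v)/T_0$; this group is trivial, $\Z/2\Z$ or $\Z$. At distance $d$ the matrix coefficient is
\[
O\big(q^{3v(N)}(1+d)\,q^{-d(1/2-\vartheta)}\big),\qquad\vartheta=7/64,
\]
by \cite{BB}. Summing gives $I_v\ll q^{3v(N)}(1+c)^2q^{-c(1-2\vartheta)}$. We use this when $v\mid N$, noting that $c'=O(1)$ because $\chi^8=1$.

If $v\nmid N$, then $c'\le c$ and the matrix coefficient depends only on the distance. On $T_0$ it is a combination of the indicator functions of the $T_j$, $j\le c$, with coefficients $O((1+c)q^{-(c-j)(1-2\vartheta)})$. Outside $T_0$ it is constant on cosets of $T_0$. Integration against $\chi_v$ kills the terms with $j<c'$, and also the part outside $T_0$ if $c'>0$. In all cases, therefore,
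\[
I_v\ll q^{Av(N)}(1+c)^2\,q^{-c+2\vartheta(c-c')}.
\]

\textsc{The global bound.}
Let $f'$ be the product of the numbers $q^{c'}$, so that $f'\ll N^Af$. The automorphic induction of $\chi$ to $\GL_2$ over $F$ has conductor $O(d_Kf'^2)$. Michel and Venkatesh \cite[Theorem 1.2]{MV} prove that
\[
L(\tfrac12,\pi_1\otimes\pi_2)\ll C(\pi_2)^AC(\pi_1\otimes\pi_2)^{1/4-\delta}
\]
for automorphic representations of $\GL_2$ over $F$, where $C$ is the analytic conductor. Hence
\[
L(\tfrac12,\pi_K\otimes\chi)\ll(N\lambda)^A(d_Kf'^2)^{1/2-\delta}.
\]
We also have Siegel's bound $L(1,\eta_{K/F})\gg d_K^{-\varepsilon}$, and $L(1,\pi,\mathrm{Ad})\gg(N\lambda)^{-A}$ by \cite{Br}. Inserting these estimates in \eqref{eq:wald} gives
\[
|P_\chi(\psi)|^2\ll(N\lambda)^A\,\fd^\varepsilon\,(d_Kf'^2)^{-\delta}(f'/f)^{1-2\vartheta}.
\]
For $2\delta\le1-2\vartheta$ this is $O((N\lambda)^A\fd^{\varepsilon-\delta})$, as required.\qed

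\end{document}
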